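# Next-to-leading logarithmic corrections to the mass spectrum of Higgsino-like charginos and neutralinos in the MSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

The mass differences of the three Higgsino-like states of the MSSM are calculated at next-to-leading logarithmic (NLL) accuracy, for heavy gauginos and scalars and with arbitrary CP phases. The logarithms of both $M_{1,2}/\mu$ and $\mu/M_W$ are summed to all orders. For this purpose we derive the two-loop anomalous dimensions of the dimension-five Higgs–Higgsino operators, for relativistic and for static Higgsinos, together with the one-loop matching conditions and pole masses. The chargino–neutralino difference was previously resummed only at leading-logarithmic accuracy, and the second logarithm was included only at one loop. As a check, our general formula reproduces the two-loop running of the Weinberg operator, which is not used as input.

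## 1 Introduction

A nearly pure Higgsino is sought in disappearing-track searches and in inelastic scattering off nuclei. Both signals are governed by small mass differences. The chargino–neutralino difference sets the track length, and the difference of the two neutralinos sets the scattering threshold [1]. These differences are also the main source of information on gauginos too heavy to be produced.

The complete one-loop relations between the chargino and neutralino pole masses were given by Fritzsche and Hollik [2], following the (s)fermionic calculation of [3]. Later work addressed the choice of input masses and complex parameters [4], and added two-loop strong and Yukawa corrections [5]. The splitting of a pure Higgsino by gauge loops is known at one loop [6] and, for a heavy Higgsino, at two loops [7].

For heavy gauginos the fixed-order results contain large logarithms. Nagata and Shirai [8] summed the leading powers of $\ln(M_{1,2}/\mu)$. The one-loop anomalous dimensions including dipole operators are given in [9]. The operators that split the two neutralinos have the form of the Weinberg operator, whose two-loop running was obtained in [10]. Frolovsky and Ketov [11] recently combined this running with one-loop matching in a numerical calculation of the neutral splitting. That route is not available for the chargino, whose mass is governed by operators that conserve Higgsino number.

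In this paper we obtain both mass differences at NLL accuracy. To our knowledge, three results are new:

- the two-loop anomalous dimensions of the number-conserving operators;
- the resulting NLL chargino–neutralino difference;
- the NLL summation of $\ln(\mu/M_W)$, which extends the neutral splitting beyond [11] as well.

Section 2 fixes the notation. Sections 3 and 4 treat the renormalization for relativistic and static Higgsinos, and section 5 the matching conditions. The masses are assembled in section 6 and discussed in section 7.

## 2 Notations and parameters

We assume that the sfermions and the second Higgs doublet are much heavier than the gauginos, and that $|\mu|\ll|M_{1,2}|$. Below the scalar masses the relevant terms are

$$\mathcal L=-\Big[\mu\,\chi_d\chi_u+\sum_{A=0}^3\Big(\tfrac12M_A\tilde\lambda^A\tilde\lambda^A+\tilde\lambda^AJ_A\Big)+{\rm h.c.}\Big]-\lambda(H^\dagger H)^2,$$

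$$J_A=a_A\,H^\dagger\sigma^A\chi_u+b_A\,\chi_d\,\sigma^AH .\tag{1}$$

The Weyl doublets $\chi_u$ (a column) and $\chi_d$ (a row) have hypercharge $\pm\frac12$. The index $A=0$, with $\sigma^0=1$, denotes the bino, and $A=1,2,3$ the wino. The parameters of these two multiplets are labelled $k=1,2$, with multiplicities $N_k=1,3$.

The tree-level values

$$(a_1,b_1)=\frac{g'}{\sqrt2}(\sin\beta,\cos\beta),\qquad (a_2,b_2)=\frac{g}{\sqrt2}(\sin\beta,\cos\beta)$$

give the mass matrices of [2]. The one-loop matching and two-loop running of these couplings are known [12]. We take them, at the gaugino scale, as arbitrary complex numbers. The ratio $M_1/M_2$ is taken to be of order one. A much heavier gaugino is decoupled together with the scalars.

All couplings are $\overline{\rm MS}$ quantities at the scale $Q$, and $\kappa=1/(16\pi^2)$. Of the Standard Model (SM) Yukawa couplings we keep only that of the top quark, $y$. The parameter $\mu$ is the Higgsino mass of the low-energy theory, chosen real and positive.

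Below the gaugino masses the operators of dimension five are

$$\mathcal L_5=c_SO_S+c_TO_T+\tfrac12c_u(H^\dagger\chi_u)^2+\tfrac12c_d(\chi_dH)^2+\sum_{k=1,2}A_k\,\chi_d\,\mathbb F_k\,\chi_u+{\rm h.c.}\tag{2}$$

Here $O_S=(H^\dagger H)(\chi_d\chi_u)$ and $O_T=(H^\dagger\sigma^aH)(\chi_d\sigma^a\chi_u)$. The dipole terms contain the $U(1)$ and $SU(2)$ parts of $\mathbb F=\frac14[\gamma^\mu,\gamma^\nu][D_\mu,D_\nu]$.

Gaugino exchange gives $\sum_AJ_A^2/(2M_A)$. With $x_k=a_kb_k/(2M_k)$ this is

$$c_u=\sum_k\frac{a_k^2}{M_k},\qquad c_d=\sum_k\frac{b_k^2}{M_k},\qquad c_S=x_1+3x_2,\qquad c_T=x_1-x_2 .\tag{3}$$

We write the two light neutralino masses as

$$m_{\tilde\chi^0_{1,2}}=m_{\tilde\chi^+_1}-\Delta_+\mp\tfrac12\Delta_0 .\tag{4}$$

For $\langle H^0\rangle=v/\sqrt2$, the tree-level values are $\Delta_+=v^2\,{\rm Re}\,c_T$ and $\Delta_0=\frac12v^2|c_u+c_d^*|$.

**Group factors.** The fermion legs of an operator are numbered 1, 2 and the scalar legs 3, 4. The generators $T_i^a$ on leg $i$ include the gauge couplings. We set $C_i=T_i\cdot T_i$, $T_s=T_1+T_2$ and $C_s=T_s\cdot T_s$. Every doublet has $C_0=\frac34g^2+\frac14g'^2$.

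There are three channels $X=S,T,N$, where $N$ stands for both $c_u$ and $c_d$. For these, respectively,

$$C_s=C_X=0,\ \ 2g^2,\ \ 2g^2+g'^2,\qquad w_X=12,\ 4,\ 4 .\tag{5}$$

The numbers $w_X$ are the one-loop factors of the quartic coupling.

For a representation $R$ we abbreviate $[f]_R=\sum_kg_k^4\,C_2^{(k)}(R)\,f_k$, where the sum runs over the gauge factors. The function $f$ is linear in three quantities:

- $G$, the adjoint Casimir;
- $n$, half the total Dynkin index of the Weyl fermions;
- $s$, the total Dynkin index of the real scalars.

In the SM, $(G,n,s)=(2,3,1)$ for $SU(2)$ and $(0,5,1)$ for $U(1)$. The Higgsinos add $\frac12$ to both values of $n$.

Anomalous dimensions are defined by $dc/d\ln Q=(\kappa\gamma^{(1)}+\kappa^2\gamma^{(2)})\,c$. Loop integrals are Euclidean, and we use the Landau gauge throughout.

## 3 Relativistic Higgsinos

### 3.1 Decomposition of the vertex function

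The counterterms follow from the irreducible four-point function of the unbroken theory at zero external momenta. Separate the operator vertex into its fermion and scalar bilinears. Since the Higgsinos have only gauge interactions, each diagram then consists of a Higgsino part and a Higgs part, joined by $j$ gauge lines. Its loop number is $j$ plus the loop numbers of the two parts. We disregard the tadpole that closes the two Higgs fields of the operator on each other, which renormalizes only $\mu$.

- For $j=0$ the diagram is a product, and the renormalization constants of the two bilinears multiply.
- For $j=1$ the Higgs part depends only on the momentum $q$ of the connecting line. It is therefore proportional to $q_\mu$, and the transverse propagator annihilates it. The same holds for the counterterm diagrams.
- For $j=2$ both parts are trees at two-loop order.

A cubic gauge vertex next to a Higgs leg of zero momentum also vanishes, as is familiar from the effective potential [13]. For $j=2$ both gauge lines must therefore start from one seagull vertex on leg 3 or leg 4. Hence

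$$\gamma=\gamma_F+\gamma_\Phi+\gamma_\times ,\tag{6}$$

where $\gamma_F$ and $\gamma_\Phi$ belong to the fermion and scalar bilinears. These two terms are gauge dependent separately. The cross term $\gamma_\times$ starts at two loops. The argument applies to arbitrary representations.

### 3.2 The cross term

Let the gauge lines carry momenta $p$ and $q$, with $r=p+q$ and $x=p\cdot q/(|p||q|)$. A seagull on leg $i$ gives $-\{T_i^a,T_i^b\}/r^2$.

The two transverse projectors combine into $N_{\mu\nu}=P_{\mu\rho}(p)P_{\rho\nu}(q)$, with

$$p_\mu N_{\mu\nu}=N_{\mu\nu}q_\nu=0,\qquad N_{\mu\mu}=2+x^2,\qquad q_\mu N_{\mu\nu}p_\nu=-p\cdot q\,(1-x^2).$$

The gauge lines end either on the same fermion leg or on different ones. With ${\rm tr}\,1=1$, the respective integrals are

$$I_a=-\int_{p,q}\frac{{\rm tr}[\not r\gamma_\nu\not p\gamma_\mu]\,N_{\mu\nu}}{r^4p^4q^2}=\int_{p,q}\frac{p^2(2+x^2)+3\,p\cdot q}{r^4p^4q^2},$$

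$$I_b=-\int_{p,q}\frac{{\rm tr}[\gamma_\nu\not q\not p\gamma_\mu]\,N_{\mu\nu}}{r^2p^4q^4}=-\int_{p,q}\frac{3\,p\cdot q}{r^2p^4q^4}.\tag{7}$$

For $|p|=1$ and $|q|=t$, the four-dimensional angular averages are

$$\Big\langle\frac{2+x^2+3tx}{r^4}\Big\rangle=\begin{cases}9/4,&t<1,\\-3/(4t^4),&t>1,\end{cases}\qquad\Big\langle\frac{tx}{r^2}\Big\rangle=-\tfrac12\min(t^2,t^{-2}).$$

They follow from $\langle r^{-2}\rangle=1$ and $\langle r^{-4}\rangle=1/(1-t^2)$ for $t<1$, together with $2tx=r^2-1-t^2$.

The remaining integrals $\kappa\int t^2dt^2$ converge, so there are no subdivergences. With $\int_pp^{-4}=2\kappa L$ and $L=\ln(\Lambda/Q)$, where $\Lambda$ is the ultraviolet cutoff, we find $I_a=3\kappa^2L$ and $I_b=6\kappa^2L$.

The integral $I_a$ multiplies $T_1^aT_1^b+T_2^aT_2^b$, and $I_b$ multiplies $T_1^aT_2^b$. The sum depends only on $T_s$:

$$\gamma^{(2)}_\times=-3\,\Theta(T_s),\qquad \Theta(U)\equiv\sum_{i=3,4}\{T_i^a,T_i^b\}\,U^aU^b .\tag{8}$$

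For Higgs doublets, in terms of isospin $\vec I$ and hypercharge $Y$,

$$\Theta(U)=g^4\vec I_U^{\,2}+g'^4Y_U^2+4g^2g'^2\,Y_U\sum_{i=3,4}Y_i\,\vec I_i\cdot\vec I_U .\tag{9}$$

In the channels $S,T,N$ this gives $\Theta(T_s)=0,\ 2g^4,\ 2g^4+4g^2g'^2+g'^4$.

### 3.3 The fermion bilinear

The decomposition (6) also holds for a Yukawa vertex. There $\gamma_F$ is the same, $\gamma_\Phi$ is the anomalous dimension $\gamma_\phi$ of the single scalar, and $C_3=C_s$. The pure gauge terms of the two-loop Yukawa $\beta$-function and of $\gamma_\phi$ are given in eqs. (35) and (23) of [14]:

$$\gamma_Y^{(2)}=-\tfrac32(C_1^2+C_2^2)+6C_s(C_1+C_2)-\tfrac{21}2C_s^2+\sum_{i=1,2}[f]_i+\big[\tfrac{49}4G-2n-\tfrac14s\big]_s,$$

$$\gamma_\phi^{(2)}=\tfrac32C_s^2+\big[-\tfrac{35}3G+\tfrac{10}3n+\tfrac{11}{12}s\big]_s,\qquad f=-\tfrac{97}6G+\tfrac{10}3n+\tfrac{11}{12}s .\tag{10}$$

With one scalar leg, $T_s=-T_3$ on the invariant tensor, and (8) becomes $-6C_s^2+[\frac32G]_s$. Subtracting this and $\gamma_\phi$ from $\gamma_Y$ gives

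$$\gamma_F^{(1)}=3(C_s-C_1-C_2),$$

$$\gamma_F^{(2)}=-\tfrac32(C_1^2+C_2^2)+6C_s(C_1+C_2-C_s)+\sum_{i=1,2}[f]_i+\big[\tfrac{269}{12}G-\tfrac{16}3n-\tfrac76s\big]_s .\tag{11}$$

This result tests (8). Insert $C_s=C_1+C_2+2T_1\cdot T_2$. The terms free of $T_1\cdot T_2$ must then be the anomalous dimensions of the two fermion fields. They are $-\frac32C_i^2+[\frac{25}4G-2n-\frac14s]_i$, in agreement with eq. (29) of [14].

### 3.4 The scalar bilinear

The scalar bilinear acts as a mass insertion that is not gauge invariant. Two zero-momentum legs of a quartic vertex form just such an insertion. The coefficients can therefore be read from the quartic $\beta$-function, eq. (44) of [14]. They are the terms linear in $m^2_{ab}$ in its eq. (90).

Besides the field renormalization, five types of two-loop vertex diagram survive in the Landau gauge:

1. Two quartic vertices give $-(24+4w_X)\lambda^2$.
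2. The scalar bubble, corrected by a gauge line or a top loop, gives $w_X\lambda\,(2C_0-6T_3\cdot T_4-6y^2)$.
3. The top box contributes only if internal and external Higgs lines alternate around it. The two operator fields must then have equal hypercharge, so the box gives $12y^4$ in channel $N$ and nothing otherwise.
4. One seagull on each leg gives $\frac12\{T_3^a,T_3^b\}\{T_4^a,T_4^b\}$. This equals $\frac18(3g^4+g'^4)+\frac14g^2g'^2\,(3,-1,1)$ for $(S,T,N)$.
5. Annihilation of the two operator fields into two gauge bosons gives $\frac52\,(3g^4+g'^4,\ 2g^2g'^2,\ 0)$.

The field renormalization of the two Higgs legs adds

$$12\lambda^2-\tfrac{27}2y^4+Y_t-\tfrac{271}{16}g^4+\tfrac98g^2g'^2+\tfrac{431}{48}g'^4,\qquad Y_t=y^2\big(40g_3^2+\tfrac{45}4g^2+\tfrac{85}{12}g'^2\big).$$

Higgsino loops add a further $\frac52g^4+\frac56g'^4$. At one loop, $\gamma_\Phi^{(1)}=6y^2+w_X\lambda-6C_0$.

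### 3.5 Anomalous dimensions

Adding the three parts of (6), we obtain

$$\gamma_X^{(1)}=6y^2+w_X\lambda+3C_X-12C_0 ,\tag{12}$$

$$\begin{aligned}
\gamma_S^{(2)}&=Y_S-\tfrac{303}8g^4+\tfrac34g^2g'^2+\tfrac{175}8g'^4,\\
\gamma_T^{(2)}&=Y_T-\tfrac{59}8g^4+\tfrac{43}4g^2g'^2+\tfrac{155}8g'^4,\\
\gamma_N^{(2)}&=Y_N-\tfrac{59}8g^4-\tfrac{83}4g^2g'^2-\tfrac{137}8g'^4 ,
\end{aligned}\tag{13}$$

where

$$\begin{aligned}
Y_S&=Y_t-\tfrac{27}2y^4-60\lambda^2-72\lambda y^2+\lambda(72g^2+24g'^2),\\
Y_T&=Y_t-\tfrac{27}2y^4-28\lambda^2-24\lambda y^2+8\lambda g'^2,\\
Y_N&=Y_t-\tfrac32y^4-28\lambda^2-24\lambda y^2-4\lambda g'^2 .
\end{aligned}\tag{14}$$

Each term of (6) preserves the representation of the fermion pair. Thus $O_S$ and $O_T$ do not mix directly through two loops.

### 3.6 Dipole operators

The coefficients $A_k$ are of one-loop order. At NLL accuracy we need their one-loop running, their one-loop mixing into $c_{S,T}$, and the two-loop mixing in the opposite direction. In Euclidean notation, a dipole vertex emitting a gauge boson of momentum $p$ is $-\frac12A_a[\not p,\gamma_\mu]T^a$.

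**Mixing into $c_{S,T}$.** The emitted line ends on a fermion leg. Both Higgs fields enter through a seagull on this line, which inserts $-H^\dagger\{T^a,T^b\}H/p^2$. Using $\not p\gamma_\mu\not p\gamma_\nu P_{\mu\nu}=-3p^2$ and adding the two legs, we find

$$\frac{d\mathcal L_5}{d\ln Q}\supset-6\kappa\sum_{a,b}A_a\,(H^\dagger\{T^a,T^b\}H)(\chi_d\{T^a,T^b\}\chi_u).\tag{15}$$

**Mixing into the dipoles.** The Higgs fields of the operator close into a loop, which vanishes if only one gauge field is attached. This leaves the Barr–Zee diagram; compare [15]. With a constant field $F$ and a field $f$ of momentum $p$ attached, the scalar loop is finite and equals $-\kappa\{T^a,T^b\}F^a_{\mu\nu}f^b_{\mu\nu}/(2p^2)$.

We connect $f$ to either fermion leg and average over the direction of $p$. For an operator $c\,(H^\dagger\tau H)(\chi_d\tau\chi_u)$ with isospin matrix $\tau$, this gives

$$\frac{dA_a}{d\ln Q}\,T^a\supset-\kappa^2c\sum_b{\rm tr}\big(\tau\{T^a,T^b\}\big)\,\{\tau,T^b\}\qquad(\text{no sum over }a).\tag{16}$$

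**Dipole running.** The one-loop result of [16] reads, in our normalization,

$$\frac{dA_k}{d\ln Q}\supset\kappa\Big[(2C_0-4g_k^2G_k)A_k+8\sum_lg_l^2C_2^{(l)}A_l\Big].$$

Collecting these terms, with $\gamma_X=\kappa\gamma_X^{(1)}+\kappa^2\gamma_X^{(2)}$ and a dot for $d/d\ln Q$, the evolution equations are

$$\begin{aligned}
\dot c_{u,d}&=\gamma_N\,c_{u,d},\\
\dot c_T&=\gamma_T\,c_T-\tfrac32\kappa\,g^2g'^2(A_1+A_2),\\
\dot c_S&=\gamma_S\,c_S-\tfrac32\kappa\,(g'^4A_1+3g^4A_2),\\
\dot A_1&=\kappa\big[\tfrac12(3g^2+5g'^2)A_1+6g^2A_2\big]-\kappa^2(2g'^2c_S+6g^2c_T),\\
\dot A_2&=\kappa\big[\tfrac12(g'^2-g^2)A_2+2g'^2A_1\big]-\kappa^2(2g^2c_S+2g'^2c_T).
\end{aligned}\tag{17}$$

## 4 Static Higgsinos

Below $Q=\mu$ the Higgsino is a static source [17]. Leg 1 becomes a Wilson line along the negative time axis, and leg 2 a line along the positive one. We mark the quantities of this theory with a bar. The dipoles are spin dependent and drop out of the masses.

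The Higgs part of a diagram does not depend on the direction of the lines. The decomposition (6) therefore remains valid, with the same $\gamma_\Phi$, now without Higgsino loops.

### 4.1 The static bilinear

By non-Abelian exponentiation [18], the anomalous dimension of the two lines is, through two loops, a sum of two field anomalous dimensions and a term linear in $T_1\cdot T_2$. It vanishes for a singlet, because the two lines then form one unbroken line. Hence it equals the anomalous dimension of a static field in the representation of the pair. A similar argument is used for heavy-pair production in [19].

In the Landau gauge, the static-field result of [20] is

$$\frac{d\ln Z}{d\ln Q}=-6\kappa\,C+\kappa^2\big[-\tfrac{179}6G+\tfrac{32}3n\big].$$

It remains to add the scalar loop. A gauge line between the two legs carries the factor $(d-1)/p^2$ for relativistic fermions. For static fermions it carries $\langle1/p_0^2-1/p^2\rangle=-(d-1)/p^2$, in $d$ dimensions. The vacuum-polarization terms multiplying $T_1\cdot T_2$ are thus opposite to those of (11). This confirms the coefficient of $n$ and fixes that of $s$:

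$$\bar\gamma_F^{(1)}=-3C_s,\qquad\bar\gamma_F^{(2)}=\big[-\tfrac{179}{12}G+\tfrac{16}3n+\tfrac76s\big]_s .\tag{18}$$

### 4.2 The cross term

The seagull is symmetric in its gauge indices, so path ordering is irrelevant and the two lines act as a classical source.

Let $e_\mu$ be the unit time vector, $\theta$ the angle between $x$ and $e$, and $r=|x|\sin\theta$. We integrate the propagator $(\delta_{\mu\nu}/x^2+2x_\mu x_\nu/x^4)/(8\pi^2)$ along the two half-lines. The resulting gauge field is $ia_\mu$, with

$$8\pi^2a_\mu=T_s\Big[(2\theta-\pi)\frac{e_\mu}r+\frac{x_\mu}{x^2}\Big]+(T_1-T_2)\,\frac{\pi e_\mu}r .\tag{19}$$

This field multiplies the scalar leg $i$ at the origin by

$$1+\tfrac12\{T_i^a,T_i^b\}\int d^4x\,\frac{a^a_\mu a^b_\mu}{4\pi^2x^2}.$$

The measure is $4\pi|x|^3d|x|\,\sin^2\theta\,d\theta$. The interference of the two terms in (19) is odd under $\theta\to\pi-\theta$ and drops out. Their squares give

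$$\int_0^\pi\!d\theta\,\big[(2\theta-\pi)^2+(2\theta-\pi)\sin2\theta+\sin^2\theta\big]=\frac{\pi^3}3-\frac\pi2,\qquad\int_0^\pi\!d\theta\,\pi^2=\pi^3 .$$

The radial integral gives $L$, so that

$$\bar\gamma^{(2)}_\times=-\Big(\frac{2\pi^2}3-1\Big)\Theta(T_s)-2\pi^2\,\Theta(T_1-T_2).\tag{20}$$

As a check, take a unit-charge scalar and an Abelian source of charge $Z$. Then (20) gives $\kappa^2\bar\gamma_\times^{(2)}=-(Z\alpha)^2$ per leg. This is the known short-distance exponent of the Klein–Gordon equation in a Coulomb field.

By (9), $\Theta(T_1-T_2)=g^4$ in channel $N$. On the other two operators it acts as

$$O_S\to(3g^4+g'^4)\,O_S+2g^2g'^2\,O_T,\qquad O_T\to(g^4+g'^4)\,O_T+6g^2g'^2\,O_S .$$

### 4.3 Anomalous dimensions

The sum of the three parts is

$$\bar\gamma_X^{(1)}=6y^2+w_X\lambda-3C_X-6C_0,\tag{21}$$

$$\begin{aligned}
\bar\gamma_S^{(2)}&=Y_S-\big(\tfrac{145}{16}+6\pi^2\big)g^4+\tfrac{15}8g^2g'^2+\big(\tfrac{557}{48}-2\pi^2\big)g'^4,\\
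\bar\gamma_T^{(2)}&=Y_T-\big(\tfrac{1915}{48}+\tfrac{10\pi^2}3\big)g^4+\tfrac{47}8g^2g'^2+\big(\tfrac{437}{48}-2\pi^2\big)g'^4,\\
\bar\gamma_N^{(2)}&=Y_N-\big(\tfrac{1915}{48}+\tfrac{10\pi^2}3\big)g^4+\big(\tfrac{43}8-\tfrac{8\pi^2}3\big)g^2g'^2+\big(\tfrac{607}{16}-\tfrac{2\pi^2}3\big)g'^4 .
\end{aligned}\tag{22}$$

In this theory the singlet and the triplet do mix:

$$\begin{aligned}
\dot{\bar c}_{u,d}&=\bar\gamma_N\,\bar c_{u,d},\\
\dot{\bar c}_T&=\bar\gamma_T\,\bar c_T-4\pi^2\kappa^2g^2g'^2\,\bar c_S,\\
\dot{\bar c}_S&=\bar\gamma_S\,\bar c_S-12\pi^2\kappa^2g^2g'^2\,\bar c_T .
\end{aligned}\tag{23}$$

## 5 Matching conditions

### 5.1 The gaugino threshold

Let $\mathcal M$ be the gaugino–Higgsino mass matrix in a constant Higgs background, at $\mu=0$. It has the gaugino block $M$ and the mixing block $m$, so the effective Lagrangian is $\frac12\chi K\chi$ with $K=m^TM^{-1}m$.

Let $y^\alpha=\partial\mathcal M/\partial\phi_\alpha$ for the real Higgs components, and let $m_\phi^2$ be their field-dependent mass matrix. At zero momentum the one-loop correction is

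$$\delta\mathcal M=-\int_l\Big[\frac{d-1}{l^2}\,T^{aT}R\,T^a+y^\alpha R^*y^{\alpha'}(l^2+m_\phi^2)^{-1}_{\alpha\alpha'}\Big],\qquad R=\mathcal M\,(l^2+\mathcal M^\dagger\mathcal M)^{-1}.\tag{24}$$

We expand to second order in $H$ and drop scaleless integrals. With $D_A=l^2+|M_A|^2$ and $W=m^*m^T$, the blocks of $R$ are

$$R_{AB}=\frac{M_A\delta_{AB}}{D_A}-\frac{M_AW_{AB}+W_{BA}M_B}{D_AD_B},\qquad R_{A\chi}=\frac{m_A}{D_A},\qquad R_{\chi\chi}=-\sum_A\frac{m_A^TM_A^*m_A}{l^2D_A}.$$

With $\ell_k=\ln(|M_k|^2/Q^2)$, two integrals are needed:

$$\int_l\frac1{l^2D_k}=\kappa\Big(\frac1\epsilon+1-\ell_k\Big),\qquad\int_l\frac1{l^2D_kD_{k'}}=\kappa P_{kk'},\qquad P_{kk'}=\frac{\ell_k-\ell_{k'}}{|M_k|^2-|M_{k'}|^2}.$$

There are five contributions.

**Gauge loops.** The corrections to $M$ and $m$ cancel in $K$. The Higgsino block leaves the relative correction $\kappa(1-3\ell_k)\,T_1\cdot T_2$.

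**Quartic coupling.** The term linear in $m_\phi^2$ gives the relative correction $\frac12\kappa w_X\lambda(1-\ell_k)$. Together with the gauge term it defines

$$r_{Xk}=1+\kappa\Big[\big(\tfrac12C_X-C_0\big)(1-3\ell_k)+\tfrac12w_X\lambda(1-\ell_k)\Big].$$

**Field renormalization.** With $\nu_k=|a_k|^2+|b_k|^2$, the momentum derivatives of the Higgsino and Higgs self-energies give

$$z_u=\kappa\sum_kN_k|a_k|^2\big(\tfrac34-\tfrac12\ell_k\big),\qquad z_H=\kappa\sum_kN_k\nu_k\big(\tfrac12-\ell_k\big).$$

The quantity $z_d$ follows from $z_u$ by $a\to b$.

**Yukawa vertex.** The block $R_{A\chi}$ corrects $m$. Its isospin factor is $\sum_{B\in l}\sigma^B\sigma^A\sigma^B=\eta_{kl}\,\sigma^A$, with $\eta_{11}=\eta_{21}=1$, $\eta_{12}=3$ and $\eta_{22}=-1$. Including the field renormalization, the couplings become

$$\hat a_k=a_k\big(1-\tfrac12z_u-\tfrac12z_H\big)-\kappa\sum_l\eta_{kl}(1-\ell_l)\,b_ka_lb_l^* .\tag{25}$$

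The coupling $\hat b_k$ follows from $a\leftrightarrow b$ and $z_u\to z_d$.

**Yukawa box.** The second term of $R_{AB}$ gives

$$\delta\mathcal L=-\kappa\sum_{A,B}P_{AB}M_B^*W_{AB}\,\big(a_Ab_B\,\chi_d\sigma^B\sigma^A\chi_u+b_Aa_B\,\chi_d\sigma^A\sigma^B\chi_u\big),$$

where $W_{AB}=a_A^*a_B\,H^\dagger\sigma^B\sigma^AH+b_A^*b_B\,H^\dagger\sigma^A\sigma^BH$. The bino–bino and wino–wino terms reduce to $O_S$, and the mixed terms to $O_T$.

With $\hat x_k=\hat a_k\hat b_k/(2M_k)$, the matching conditions are

$$\begin{aligned}
c_u&=\sum_kr_{Nk}\frac{\hat a_k^2}{M_k},\qquad c_d=\sum_kr_{Nk}\frac{\hat b_k^2}{M_k},\\
c_S&=\sum_kN_k\big(r_{Sk}\hat x_k-4\kappa\nu_kx_k\big),\\
c_T&=r_{T1}\hat x_1-r_{T2}\hat x_2-\kappa P_{12}\big(M_2^*B_{12}+M_1^*B_{21}\big),
\end{aligned}\tag{26}$$

where $B_{kl}=\nu_ka_lb_l+a_k^*b_ka_l^2+a_kb_k^*b_l^2$.

**Dipoles.** The chirality-changing gaugino–Higgs loop, expanded in a gauge background, inserts

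$$2\kappa x_k\,\chi_d\,\sigma^A\big(\tfrac12D^2+\mathbb F_{\tilde\lambda}\big)\sigma^A\chi_u .$$

Here $\mathbb F_{\tilde\lambda}$ acts on the gaugino. The equation of motion replaces $D^2$ by $-\mathbb F$, up to a shift of $\mu$, and a Euclidean dipole insertion is $-A\,\mathbb F$. The wino has group factor 3 for $D^2$ and 4 for $\mathbb F_{\tilde\lambda}$. Hence

$$A_1=\kappa(x_1+3x_2),\qquad A_2=\kappa(x_1-5x_2).\tag{27}$$

**On-shell input.** The parameters $|M_k|$ can be traded for the pole masses $m_k$ of the bino-like neutralino and the heavy chargino. Their self-energies with massless internal bosons and Higgsinos give, up to power corrections,

$$m_k=|M_k|\Big[1+2\kappa g^2\delta_{k2}(4-3\ell_k)-\kappa\nu_k(2-\ell_k)\Big].\tag{28}$$

### 5.2 On-shell self-energies

We need the pole masses to first order in the coefficients $c_X$. Let $v$ be the minimum of the loop-corrected Landau-gauge potential, so that the tadpoles cancel. Then only two effects remain at one loop.

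First, the operator's Higgs fields can be contracted with each other. The Goldstone bosons are massless, so this replaces $v^2$ by $v^2[1+2\kappa\lambda(L_h-1)]$. Here and below $L_V=\ln(M_V^2/Q^2)$ for a boson $V$.

Second, the masses in the gauge loops are shifted. The axial couplings induced by mixing are parity odd and do not change the masses at first order.

Consider a fermion of mass $m$ with vector coupling $e_V$ to a boson $V$ and an internal fermion of mass $m'$. Its mass shift is

$$\frac{\delta m}{\kappa e_V^2}=\int_0^1\!dt\,\big[d\,m'-(d-2)(1-t)m\big]\Big(\frac1\epsilon-\ln\frac{tm'^2+(1-t)(M_V^2-tm^2)}{Q^2}\Big)-(m'-m)\Big(\frac1\epsilon+1-L_V\Big).$$

The last term is the longitudinal part, kept to first order in $m'-m$. After subtraction of the poles, $\delta m=\kappa e_V^2[m\sigma_V+(m'-m)\omega_V]$, with

$$\sigma_V=-1-2\int_0^1\!dt\,(1+t)\ln\frac{\mathcal D}{Q^2},\qquad\omega_V=L_V-3-4\int_0^1\!dt\Big[\ln\frac{\mathcal D}{Q^2}+\frac{m^2t(1+t)}{\mathcal D}\Big],\tag{29}$$

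and $\mathcal D=t^2m^2+(1-t)M_V^2$. We also define $\sigma'_V=\partial(m\sigma_V)/\partial m$.

With $g_Z^2=g^2+g'^2$, the couplings are as follows:

- The $W$ boson connects charged and neutral states, with total $e_V^2=g^2/2$.
- The $Z$ boson connects the two neutralinos to each other, with $e_V^2=g_Z^2/4$.
- The chargino has diagonal couplings $e^2$ to the photon and $g_Z^2/4-e^2$ to the $Z$ boson.

Taking the differences in (4), the tree-level values of $\Delta_0$ and $\Delta_+$ are multiplied by $1+\kappa R_N$ and $1+\kappa R_T$, respectively, where

$$R_N=\frac{g_Z^2}4(\sigma'_Z-2\omega_Z)+\frac{g^2}2(\sigma'_W-\omega_W),\qquad R_T=\frac{g_Z^2}4\sigma'_Z+\frac{g^2}2(\sigma'_W-2\omega_W).\tag{30}$$

In addition, $\Delta_+$ contains the pure gauge splitting of [6],

$$\Delta_{\rm gauge}=\kappa e^2m\,(\sigma_\gamma-\sigma_Z),\tag{31}$$

where $m$ is the chargino mass.

### 5.3 The Higgsino threshold

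For $m\gg M_V$ and $\ell=\ln(m^2/Q^2)$, eq. (29) gives $\sigma'_V\to-2-3\ell$ and $\omega_V\to1-6\ell+3L_V$. In the static theory, $\sigma'_V=0$ and

$$\kappa\,\omega_V=-(d-1)\int_p\frac1{p^2(p^2+M_V^2)}\ \to\ \kappa\,(3L_V-1).$$

The differences between the two theories are $-2-3\ell$ and $2-6\ell$. Inserted into (30), they give the matching condition

$$\bar c_X=(1+\kappa h_X)\,c_X,\qquad h_X=-C_0(2+3\ell)-C_X(1-3\ell).\tag{32}$$

For $c_S$, the tree-level relation suffices at our accuracy.

## 6 Chargino and neutralino masses

The predicted masses are obtained in four steps:

1. Evaluate (26) and (27) at $Q\sim|M_k|$.
2. Evolve with (17) to $Q=\mu$.
3. Apply (32).
4. Evolve with (23) to $Q_w\sim M_W$.

In each interval the dimensionless couplings run with the two-loop $\beta$-functions of the corresponding theory [14]. The result is

$$\boxed{\begin{aligned}
\Delta_0&=\tfrac12v^2\,\big|\bar c_u+\bar c_d^{\,*}\big|\,(1+\kappa\rho_N),\\
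\Delta_+&=\Delta_{\rm gauge}+v^2\,{\rm Re}\,\bar c_T\,(1+\kappa\rho_T),\\
\rho_X&=R_X-h_X+2\lambda(L_h-1),
\end{aligned}}\tag{33}$$

with all quantities taken at $Q_w$ and $m=m_{\tilde\chi_1^+}$. The vacuum value $v(Q_w)$ is that of the SM, determined from the Fermi constant in [21].

The functions $\rho_X$ keep the exact one-loop dependence on $M_V/m$ and contain no large logarithm. For $m\gg M_V$ they become

$$\begin{aligned}
\rho_N&=\tfrac12g_Z^2(1-3L_Z)+\tfrac12g^2(1-3L_W)+2\lambda(L_h-1),\\
\rho_T&=g^2(1-3L_W)+2\lambda(L_h-1).
\end{aligned}\tag{34}$$

At first order in $v^2/M_k$, eq. (33) contains all terms of relative order $\kappa^n\ln^n$ and $\kappa^n\ln^{n-1}$, for every $n$. Here $\ln$ stands for $\ln(|M_k|/\mu)$ and, at leading power in $M_W/\mu$, also for $\ln(\mu/M_W)$.

Higher powers of $1/M_k$ can be restored from the complete one-loop calculation of [2,4]:

$$\Delta=\Delta^{\rm 1\text{-}loop}+\Delta^{\rm NLL}-\Delta^{\rm NLL}\big|_{\rm expanded\ to\ one\ loop}\,.\tag{35}$$

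All three terms must be expressed in the same input parameters. The two-loop gauge term of [7] can be added to $\Delta_{\rm gauge}$.

The third predicted mass is that of the wino-like neutralino. Its difference from the heavy chargino mass transforms as isospin two and requires four Higgs fields. It receives no term of order $v^2/M_k$, and we leave it at fixed order.

## 7 Results and discussion

### 7.1 Comparison with other treatments

The one-loop coefficients (12) are the eigenvalues of the anomalous dimensions in [8], where the quartic coupling is normalized to twice ours.

The strongest test is the Weinberg operator. Removing the Higgsino loops from $\gamma_N^{(2)}$ adds $\frac13g^4+g'^4$ and gives

$$Y_t-\tfrac32y^4-4\lambda(7\lambda+6y^2+g'^2)-\tfrac{169}{24}g^4-\tfrac{83}4g^2g'^2-\tfrac{129}8g'^4 .$$

This agrees term by term with eq. (21) of [10] when only the top Yukawa coupling is kept. Its three pure gauge coefficients each involve all three parts of (6). Further, the bino factor $r_{N1}$ agrees with the type-I seesaw threshold correction in eq. (48) of [22].

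Custodial symmetry requires $\gamma_T=\gamma_N$ and $\bar\gamma_T=\bar\gamma_N$ for $g'=y=0$. Eqs. (13) and (22) satisfy both relations.

Finally, the explicit logarithms in (26), (32) and (34) compensate the one-loop running on the two sides of each threshold. For example, $dh_X/d\ln Q=6C_0-6C_X=\bar\gamma_X^{(1)}-\gamma_X^{(1)}$.

### 7.2 Size of the corrections

To indicate the size of the new terms, we insert into the closed expressions the SM couplings at $Q=173.1$ GeV from [21]:

$$g_3^2=1.354,\qquad g^2=0.4195,\qquad g'^2=0.1286,\qquad y^2=0.874,\qquad\lambda=0.126 .$$

These are values at fixed couplings. We have not integrated the evolution equations numerically.

| Channel | $\gamma^{(1)}$ | $\gamma^{(2)}$ | $\kappa\gamma^{(2)}/\gamma^{(1)}$ | $\kappa^2\gamma^{(2)}\ln10$ |
|---|---|---|---|---|
| relativistic, $T$ | 4.10 | 38.6 | 6% | 0.36% |
| relativistic, $N$ | 4.49 | 45.3 | 6% | 0.42% |
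| static, $T$ | 1.15 | 26.3 | 15% | 0.24% |
| static, $N$ | 0.76 | 34.5 | 29% | 0.32% |

The two-loop terms reduce the gaugino contribution by a few per mille for each decade of running. The effect per decade is smaller at higher scales, where $y$ and $g_3$ decrease.

For $|v^2c_T|=0.5$ GeV, corresponding to a wino of about 6.5 TeV at $\tan\beta\simeq1$, this is 1–2 MeV per decade. It is comparable to the two-loop gauge contribution of about $-3$ MeV [7,23].

The static evolution differs markedly from the relativistic one. Its one-loop coefficients largely cancel, which makes the two-loop terms relatively more important. Moreover, by (23), the singlet operator feeds the chargino–neutralino difference even when $c_T$ vanishes at the threshold.

## 8 Conclusions

We have extended the one-loop prediction of the Higgsino-like chargino and neutralino masses to all orders at NLL accuracy, in both $\ln(M_{1,2}/\mu)$ and $\ln(\mu/M_W)$ and for complex parameters. In the Landau gauge, the two-loop renormalization separates into a fermion bilinear, a scalar bilinear and a single seagull term. This yields the anomalous dimensions (13) and (22) in closed form and, with the one-loop matching conditions, the masses (33).

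The improvement applies when the gauginos are heavier than the Higgsinos and the scalars are heavier still. Strongly mixed spectra remain at fixed order. The two-loop term of order $M_Z^2/\mu$ in the pure gauge splitting is independent of the gaugino masses and has not been calculated here. It is still needed for a prediction of the chargino–neutralino difference at the MeV level for light Higgsinos.
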